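\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\ZZ}{\mathsf Z}
\newcommand{\Ann}{\mathsf A}
\newcommand{\ee}{\mathbf e}
\newcommand{\cell}{\mathfrak c}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sn}{sn}
\numberwithin{equation}{section}

\title[GFF-decorated metric planar maps]{GFF-Decorated Metric Planar Maps:\\ Critical Mating of Trees and Polyakov's Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

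\begin{abstract}
We study Boltzmann $4$-regular metric planar maps decorated by the Gaussian free field, a discrete version of Polyakov's string with central charge one. We encode them by binary trees with signed leaves. At criticality, the encoding converges to the Brownian half-plane excursion that describes $\mathrm{CLE}_4$ on a critical Liouville quantum gravity disk. We deduce that the perimeters and volumes of the holes of the first passage sets converge, as a process in the level, to an explicit time change of the associated growth-fragmentation. This proves a conjecture of Araya, Fredes and Sep\'ulveda. We also compute exactly the law of the effective resistance between the two boundaries of an annular map. Divided by $\pi$, this resistance has in the limit the law of the conformal modulus predicted by Polyakov's measure. Finally, in a critical map of perimeter $2\ell$, the resistance between the boundary and a uniform vertex behaves like $\frac12\log^2\ell$ times a Bessel hitting time.
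\end{abstract}

\maketitle

\section{Introduction}

Polyakov's model of random surfaces \cite{Pol} is a sum over metrics coupled to free fields. Its most direct discretisation is a planar map weighted by the partition function of a Gaussian free field (GFF). One real field has central charge one, so this map should belong to the universality class of Liouville quantum gravity (LQG) with the critical parameter $\gamma=2$. For spanning trees, percolation and Fortuin--Kasteleyn (FK) models, the link with LQG starts from an encoding of the decorated map by trees or walks \cite{She,GHS}. The aim of this paper is to give such an encoding for the free field, and to use it to obtain scaling limits.

We work with the metric maps of Araya, Fredes and Sep\'ulveda \cite{AFS}. Their edges are segments of random length and, as in \cite{Lupu}, the field is a Brownian bridge along each edge. Integrating out the lengths gives the planar diagrams of matrix quantum mechanics. The partition function and critical point of this model are known in physics \cite{BIPZ,KM}, and so are its amplitudes with two boundaries \cite{DJ,MS}. A mathematical treatment of the partition function, the critical parameter and the local limits is announced in \cite[Section 1.3]{AFS}. We recover the first two on the way and claim no priority for them.

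In the continuum, Aru, Holden, Powell and Sun \cite{AHPS} showed that the uniform exploration of $\mathrm{CLE}_4$ on a critical LQG disk is described by a Brownian half-plane excursion. A\"id\'ekon and Da Silva \cite{ADS} found in this excursion a signed version of a growth-fragmentation of \cite{BBCK}. These objects govern $3/2$-stable and $O(2)$-decorated maps \cite{BCM,Kam,ADSH}, as well as flat rectilinear disks \cite{Ang}. For FK maps with $q=4$, see \cite{DHPW} and the preprint \cite{OAI}, which announces conformal and metric convergence. None of these works treats the free field.

Less is known about the electrical structure of random maps. Holden \cite{Hol} recently proved the convergence of the Tutte embedding of tree-weighted maps. For annular maps, Remy \cite{Rem} conjectured that the limiting conformal modulus is distributed according to Polyakov's measure. Ang, Remy and Sun \cite{ARS} proved the continuum form of this conjecture for the Brownian annulus, and for annuli cut out by CLE loops when $\gamma<2$. They point out that the law they find for the Brownian annulus should be the limit law of the effective resistance of a random triangulation. We prove the statement of this kind for Polyakov's own matter field.

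\subsection{Results for first passage sets}

Consider a GFF-decorated metric map with perimeter $2\ell$, zero boundary values and weight $q$ per vertex (see Section \ref{s.model}). Our starting point, Theorem \ref{t.coding}, associates with it a binary tree whose leaves carry signs. Each node $u$ has an integer size $x_u$, read from the signs of its descendants. The vertices of the map are the negative leaves. The value of the field at a vertex is the sum of $\ee_u/(2x_u)$ along the corresponding branch, where the $\ee_u$ are independent exponential variables. At the critical weight $q_c=1/(3\sqrt2\pi)$, the tree is a pruned critical Galton--Watson tree with fair signs.

The first passage set $\mathbb A_b$ is the connected component of the boundary in $\{\phi\le b\}$, where $\phi$ is the field. It is conjectured in \cite[Section 1.3]{AFS} that, as $b$ varies, the boundary lengths of its holes converge, up to a time change, to the growth-fragmentation of $\mathrm{CLE}_4$ on critical LQG. Our first main result, Theorem \ref{t.fps}, proves this in the Skorokhod topology, jointly with the volumes of the holes. Half-perimeters are divided by $\ell$, and numbers of vertices are multiplied by
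\begin{equation}\label{e.eps}
\eps_\ell:=\frac{3\log \ell}{4\ell^2}.
\end{equation}
The time change depends on the line of descent. If this line has signed size $\Delta(a)$ at time $a$, it is observed when
\[
a\longmapsto \sqrt2\int_0^a\frac{da'}{\Delta(a')}
\]
first exceeds $b$. While the size is positive, this is Lamperti's time change. While it is negative, the clock runs backwards.

\subsection{Results for effective resistances}

Regard an edge of length $w$ as a resistor of resistance $w$. Take a map with two boundaries, of perimeters $2\ell$ and $2k$, and let $R$ be the effective resistance between them. Our second main result is an exact formula for the distribution of $R$, valid for all $\ell$, $k$ and $q\le q_c$ (Theorem \ref{t.exact}), together with its scaling limit (Theorem \ref{t.annulus}). At $q_c$, when $\ell,k\to\infty$ and $\ell/k\to a_1/a_2$, the renormalised Boltzmann distribution of $\tau=R/\pi$ converges to
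\begin{equation}\label{e.polyakov}
\frac{1}{\pi\sqrt\tau}\,f_\tau\Big(\log\frac{a_1}{a_2}\Big)\,d\tau,
\qquad\text{where}\qquad
\int_\R e^{isy}f_\tau(y)\,dy=\frac{\pi s}{\sinh \pi s}\,e^{-\pi\tau s^2}.
\end{equation}
This is the distribution of the modulus prescribed by Polyakov's measure at $\gamma=2$; see Remark \ref{r.polyakov}. It has infinite mass. With a positive cosmological constant the mass is finite, and $R/\pi$ converges in total variation.

The same formula gives the resistance $R_v$ between the boundary and a uniform vertex $v$ of a critical map with one boundary. Theorem \ref{t.vertex} states that $2R_v/\log^2\ell$ converges in law to the hitting time of $1$ by a three-dimensional Bessel process. By comparison, the order is $\log\ell$ on a Euclidean lattice, and is expected to be $\log \ell$ for maps with $\gamma<2$.

\subsection{What remains conjectural}

Our convergence to critical LQG is of mating-of-trees type: it concerns boundary lengths, areas and their genealogy. We do not prove convergence under a conformal embedding, and we do not identify the limiting clock with the levels of a continuum GFF. Likewise, $R/\pi$ is matched with the conformal modulus in distribution only. No result on LQG or CLE is used in the proofs.

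\subsection{Ideas of proof}

\subsubsection*{The coding tree}
The first passage sets are determined, as combinatorial objects, by the maxima of the field on the edges. When we raise the boundary level, we eventually cross such a maximum and discover at once a whole component of a sublevel set. We decompose this component by \emph{lowering} the level and removing the edges of its outer face. If the perimeters of these components are counted negatively, both explorations obey the same splitting rule. The trees that arise are close to the balanced binary trees of Bousquet-M\'elou and Elvey Price \cite{BMEP}, and we count them by the same pruning idea. Related decompositions of other models appear in \cite{Budd,Zon,ADuS}.

\subsubsection*{Scaling limits}
The contour of the unpruned tree and the partial sums of its signs converge to the two coordinates of the half-plane excursion. It then remains to show that first passages above a level are stable under this convergence.

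For resistances, we use that changing the value on one boundary by $t$ multiplies the weight of a metric map by $e^{-t^2/(2R)}$. The law of $R$ is therefore determined by the law of the height of one marked leaf. This height is an additive functional of a random walk, and its Fourier transform solves a first-order differential equation. The variable that linearises this equation is the ``time of flight'' of \cite{DJ}. As in \cite{ARS}, the last step is the inversion of a Laplace transform.

\medskip
Section \ref{s.prelim} defines the model and the limiting process. Section \ref{s.tree} constructs the coding tree. Sections \ref{s.fps} and \ref{s.res} deal with first passage sets and with resistances.

\section{Preliminaries}\label{s.prelim}

We first define the discrete model and reduce it to finitely many real variables per map. We then describe the continuum limit and prove two facts about it.

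\subsection{GFF-decorated metric maps}\label{s.model}

A \emph{map of half-perimeter $\ell\ge1$} is a finite connected planar map with a root vertex $\partial$ of degree $2\ell$ and a distinguished half-edge at $\partial$. All other vertices are called interior and have degree $4$. Loops and multiple edges are allowed. We write $V$ for the number of interior vertices.

Let $\hat\P^{y,y'}_w$ be the law of the Brownian bridge of duration $w$ from $y$ to $y'$, multiplied by $(2\pi w)^{-1/2}e^{-(y-y')^2/(2w)}$. Following \cite[Section 3.2]{AFS}, we give to a map with edge lengths $(w_e)$, vertex heights $(\sigma_v)$ and field $\phi$ the weight
\begin{equation}\label{e.model}
\prod_{v\ne\partial}q\,d\sigma_v\prod_{e=vv'}e^{-w_e/2}\,dw_e\,\hat\P_{w_e}^{\sigma_v,\sigma_{v'}}(d\phi|_e),\qquad \sigma_\partial=0 .
\end{equation}
This is the model of \cite{AFS} with Lebesgue base measure, $\beta=1$ and $\lambda=1/2$. Other positive values of $\beta$ and $\lambda$ reduce to these by rescaling $w$, $\phi$ and $q$. We denote the total weight by $W_\ell(q)$.

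Given the metric map, $\phi$ is the GFF with zero boundary values. In particular, $\sigma_v$ is a centred Gaussian variable whose variance is the effective resistance $R_v$ between $v$ and $\partial$.

Call $M_e=\max_e\phi$ the \emph{peak} of the edge $e$. Since $\int_0^\infty e^{-w/2}(2\pi w)^{-1/2}e^{-y^2/(2w)}dw=e^{-|y|}$, the reflection principle gives
\[
\int_0^\infty e^{-w/2}\,\hat\P_w^{y,y'}(\max\phi>M)\,dw=e^{-(M-y)-(M-y')},\qquad M\ge y\vee y' .
\]
The image of \eqref{e.model} on maps with heights and peaks is therefore
\begin{equation}\label{e.peaks}
\prod_{v\neq\partial}q\,d\sigma_v\prod_{e=vv'}2\,e^{-(M_e-\sigma_v)}e^{-(M_e-\sigma_{v'})}\one_{M_e>\sigma_v\vee\sigma_{v'}}\,dM_e .
\end{equation}
We view $e^{-(M_e-\sigma_v)}$ as the weight of the half-edge of $e$ at $v$.

For $b\geq0$, let $K_b$ be the connected component of $\partial$ in the graph of edges with peak at most $b$. The first passage set $\mathbb A_b$ consists of $K_b$ and of an initial segment of every other half-edge attached to $K_b$. A \emph{hole} of $\mathbb A_b$ is a face of $K_b$ that contains at least one edge of the map. Its \emph{perimeter} is the number of half-edges that enter it from $K_b$. Its \emph{volume} is the number of vertices that it contains.

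\subsection{On the Brownian half-plane excursion}\label{s.exc}

Let $\zeta$ have density $(2z^2)^{-1}e^{-1/(2z)}$ on $(0,\infty)$. Given $\zeta$, let $A$ be a Brownian excursion of duration $\zeta$, and let $B$ be an independent Brownian bridge of duration $\zeta$ from $0$ to $1$. The pair $(A,B)$ is the Brownian half-plane excursion with displacement $1$.

A \emph{chord} is an interval $I=[s,s']$, with $s<s'$, such that $A_s=A_{s'}=\min_IA$. This common value is its \emph{height} $A(I)$. Its \emph{size} is $\Delta(I)=B_{s'}-B_s$, and its duration is $|I|$. The local minima of $A$ are almost surely distinct. Hence a chord of height $a$ is either the closure of a component of $\{A>a\}$, or the union of two adjacent such closures. In the second case we call it a \emph{branching chord}. There are countably many of these.

For a rational $r\in(0,\zeta)$ and $0\le a<A_r$, let $I_r(a)$ be the closure of the component of $\{A>a\}$ that contains $r$. The map $a\mapsto I_r(a)$ is c\`adl\`ag, and it almost surely decreases to $\{r\}$ as $a\uparrow A_r$. The only chords of height $a$ that contain $r$ are $I_r(a)$ and $I_r(a-)$. They differ exactly when $I_r(a-)$ is a branching chord. We define
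\begin{equation}\label{e.level}
h_r(a)=\sqrt2\int_0^a\frac{da'}{\Delta(I_r(a'))},\qquad 0\le a<A_r .
\end{equation}
The \emph{level} of a chord $I$ is $h(I)=h_r(A(I))$, which does not depend on the rational $r$ chosen in its interior. The first part of the next lemma shows that the integrand in \eqref{e.level} is bounded on compact subsets of $[0,A_r)$.

\begin{lemma}\label{l.generic}
Almost surely, (i) every chord has nonzero size, and (ii) distinct branching chords have distinct levels. Moreover, for each fixed $b$, almost surely no branching chord has level $b$.
\end{lemma}

\begin{proof}
(i) The chord $[0,\zeta]$ has size $1$. Every other chord lies in a compact subinterval of $(0,\zeta)$, and is of the form $I_r(a)$ or $I_r(a-)$. Given $\zeta$, the increments of $(A,B)$ on such a subinterval have a law that is absolutely continuous with respect to that of planar Brownian motion. For a two-sided planar Brownian motion, $y\mapsto\Delta(I_r((A_r-y)-))$ is a difference of two independent symmetric Cauchy processes, so it is itself a symmetric Cauchy process. Points are polar for this process: almost surely, neither it nor its left limit vanishes at a positive time \cite{Ber}.

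(ii) Condition on $\zeta$ and $A$. Let $I$ be a branching chord. Let $I'\not\subset I$ be either a branching chord or $[0,\zeta]$. It suffices to prove that $h(I)-h(I')$ has no atoms.

Fix rationals $r\in I$ and $r'\in I'$. Since $I_r(a)\downarrow I$ as $a\uparrow A(I)$, there is $a_0<A(I)$ with $I'\not\subset I_r(a_0)$. Choose smooth probability densities $\chi_1$ and $\chi_2$ with compact supports in $I$ and in $I_r(a_0)\setminus I$ respectively. Set $g(s)=\int_0^s(\chi_1-\chi_2)$. The increment of $g$ over $I_r(a)$ is nonnegative for all $a<A(I)$, and it equals $1$ for $a$ close to $A(I)$. For $a<A(I')$, the interval $I_{r'}(a)$ either contains $I_r(a_0)$ or does not meet its interior, so the increment of $g$ over it is zero.

As $g(0)=g(\zeta)=0$, we can write $B=B^\perp+Yg$, where $Y$ is a nondegenerate Gaussian variable independent of $B^\perp$. Fix $B^\perp$. The set of values of $Y$ for which $\inf_{a<A(I)}|\Delta(I_r(a))|>0$ is open, and it has full measure by (i). On each of its components, $h(I)-h(I')$ is strictly decreasing in $Y$. Any given value is thus attained for at most countably many $Y$.
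\end{proof}

\begin{defn}\label{d.limit}
For $b\ge0$, let $J_r(b)=I_r(a)$ with $a=\inf\{a'<A_r:h_r(a')>b\}$. Let $J_r(b)=\{r\}$ if $h_r$ never exceeds $b$. We denote by $\mathbf X(b)$ the multiset of the pairs $(\Delta(J),|J|)$, where $J$ ranges over the distinct nontrivial intervals among the $J_r(b)$.
\end{defn}

These intervals have positive sizes and disjoint interiors.

\begin{rem}
The sizes of the components of $\{A>a\}$, as $a$ increases, form the signed growth-fragmentation of \cite{ADS}. Killing its negative cells gives the process of \cite{BBCK} that describes $3/2$-stable maps. In the coupling of \cite[Theorem 5.5]{AHPS}, these components correspond to the unexplored domains of the uniform exploration of nested $\mathrm{CLE}_4$ on a critical LQG disk. Up to constants, $|\Delta(I)|$ and $|I|$ are their quantum boundary lengths and areas. Until the size first becomes negative, $h$ is a multiple of the Lamperti distance of \cite{Kam}. Thus $\mathbf X$ is a time change of the process named in the conjecture of \cite{AFS}.
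\end{rem}

\section{GFF-decorated maps: coding tree and partition function}\label{s.tree}

In this section we cut a decorated map into two smaller pieces, and we iterate this to obtain a tree. The pieces are of two kinds. Throughout, we ignore the null set on which two peaks coincide.

\subsection{Disks and basins}

\begin{defn}
A \emph{disk of size $\ell\ge0$ at level $t$} is a map of half-perimeter $\ell$ with heights and peaks, where $\sigma_\partial=t$. Its weight is \eqref{e.peaks}. The only disk of size $0$ is the isolated vertex $\partial$, and it has weight $1$.

A \emph{basin of size $-k\le-1$ at level $t$} is a nonempty connected planar map with heights and peaks, and with $2k$ dangling half-edges called \emph{legs}. The legs all lie in the same face, called outer, and one of them is distinguished as the root. We require that
\begin{itemize}
\item every vertex has degree $4$, legs included;
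\item all heights of vertices and peaks of edges incident to the outer face are smaller than $t$.
\end{itemize}
The weight of a basin is \eqref{e.peaks}, with all vertices regarded as interior, times a factor $e^{-(t-\sigma_v)}$ for each leg at a vertex $v$.
\end{defn}

Disks and basins are called \emph{cells}. A cell of size $x$ has $2|x|$ \emph{boundary half-edges}: those at $\partial$ for a disk, and the legs for a basin. Legs are not counted as edges. We denote by $\ZZ_x^t$ the weight measure on cells of size $x\in\Z$ at level $t$. Its mass $Z_x$ does not depend on $t$, and $Z_\ell=W_\ell(q)$ for $\ell\ge1$.

We now split a cell of size $x$ at level $t$ that has at least one edge. In a disk, let $e$ be the edge at $\partial$ with the \emph{lowest} peak. In a basin, let $e$ be the edge of the outer face with the \emph{highest} peak. Set $t'=M_e$, so that $x(t'-t)>0$. Say that an edge is \emph{low} if its peak is smaller than $t'$. There are four cases.

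\begin{itemize}
\item[(D1)] \emph{The cell is a disk and $e$ is a loop.} The two sides of $e$, each with a copy of $\partial$ at height $t'$, are two disks at level $t'$.

\item[(D2)] \emph{The cell is a disk and $e$ joins $\partial$ to $v\ne\partial$.} Let $K$ be the component of $v$ in the graph of low edges. It does not contain $\partial$. Let $O$ be the face of $K$ that contains $\partial$. The part of the map outside $O$ is a basin at level $t'$, whose legs are the half-edges entering $O$ from $K$. Contracting $e$ and the complement of $O$ into $\partial$ gives a disk at level $t'$. Indeed, apart from $e$, all edges at $\partial$ and all edges entering $O$ from $K$ have peaks larger than $t'$.

\item[(B1)] \emph{The cell is a basin and $e$ is a bridge.} Cutting $e$ into two legs gives two basins at level $t'$.

\item[(B2)] \emph{The cell is a basin and $e$ is not a bridge.} The rest of the contour of the outer face is a walk along low edges between the endpoints of $e$. Let $K$ be its component in the graph of low edges. In $K\cup e$, the edge $e$ separates the outer face from another face $O$. Contracting the complement of $O$ to a point gives a disk at level $t'$. Now erase the content of $O$, keeping as legs the half-edges that enter it from $K$, and cut $e$ into two legs. This gives a basin at level $t'$, because its outer face is bounded by $K$.
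\end{itemize}

All degrees are even, so each piece has an even number of boundary half-edges. We root each piece, by any fixed convention, at the place where $e$ was attached. We list the two pieces in uniformly random order and call them the \emph{children} $\cell_1,\cell_2$ of the cell. Counting half-edges shows that in all four cases their sizes satisfy
\[
x_1+x_2=x-1 .
\]

\begin{lemma}\label{l.split}
Let $x\ne0$. Under the restriction of $\ZZ_x^t$ to cells with at least one edge, the distribution of $(t',\cell_1,\cell_2)$ is
\[
2|x|\,e^{-2x(t'-t)}\one_{x(t'-t)>0}\,dt'\sum_{x_1+x_2=x-1}\ZZ_{x_1}^{t'}(d\cell_1)\,\ZZ^{t'}_{x_2}(d\cell_2).
\]
This triple determines the cell up to the position of its root, which is uniform.
\end{lemma}

\begin{proof}
Take $t'$ with $x(t'-t)>0$, and any two cells at level $t'$ whose sizes add up to $x-1$. We glue them with a new edge $e$ of peak $t'$. Exactly one of the following rules applies.
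\begin{itemize}
\item[(D1)] \emph{Two disks.} Merge their root vertices at the root corners, and separate them by a loop $e$.
\item[(D2)] \emph{A disk of size $j$ and a basin of size $-k$, with $j\ge k$.} Detach from $\partial$ the $2k-1$ consecutive half-edges that start at the root. Identify them, in the planar way, with the non-root legs of the basin. Extend the root leg into an edge $e$ that ends at $\partial$ in their place.
\item[(B1)] \emph{Two basins.} Join their root legs into an edge $e$.
\item[(B2)] \emph{A disk of size $j$ and a basin of size $-k$, with $j\le k-2$.} Delete $\partial$, and identify its $2j$ half-edges with the $2j$ legs that follow the root leg. Join the root leg and the next free leg into an edge $e$ that encloses the disk.
\end{itemize}
The case $j=k-1$ would give $x=0$. In (D1) and (D2) we finally lower $\sigma_\partial$ to $t$.

The result is a cell of size $x$ at level $t$, and $e$ is the edge selected by the splitting rule. In (D2) and (B2), every edge that comes from the boundary of the disk has peak larger than $t'$. The component $K$ therefore contains the outer contour of the old basin and is contained in that basin. Hence splitting returns the two cells we started from. Conversely, gluing undoes splitting by construction.

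Once the ordered pair is given, we choose a root among $2|x|$ boundary half-edges. Each rooted cell is obtained exactly twice in this way, once for each order of its children.

It remains to compare weights. When a boundary half-edge of a disk is identified with a leg at $v$, their weights multiply to $e^{-(M-t')}e^{-(t'-\sigma_v)}=e^{-(M-\sigma_v)}$, as required. A leg that becomes half of $e$ keeps its weight. The edge $e$ contributes a further $2\,dt'$. Each of the $2|x|$ boundary half-edges of the new cell gains a factor $e^{-|t'-t|}$. Summing over the $2|x|$ roots and dividing by $2$ gives the formula.
\end{proof}

\subsection{The coding tree}

The two children of a cell have, in total, one edge fewer than their parent. Iterating the splitting therefore produces a finite plane binary tree, which we call the \emph{coding tree}. A node $u$ is a cell, with size $x_u$ and level $t_u$. If $u$ is internal, we write $t_u^+$ for the level of its children.

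A leaf is a cell without edges. It is either the disk of size $0$, to which we give the sign $+1$, or a single vertex with four legs, to which we give the sign $-1$. In the second case, $t_u^+$ denotes the height of this vertex. By induction,
\begin{equation}\label{e.size}
x_u+1=\text{the sum of the signs of the leaves that descend from }u.
\end{equation}
We use \eqref{e.size} to define sizes in any finite plane binary tree with signed leaves. We call such a tree \emph{reduced} if no internal node has size $0$.

\begin{thm}\label{t.coding}
Under $\ZZ_x^t$, the coding tree is reduced. Each reduced tree with root of size $x$ and with $V$ negative leaves has mass $(q/4)^V$. The negative leaves correspond to the interior vertices of the cell. Given the tree,
\[
t_u^+=t_u+\frac{\ee_u}{2x_u}\qquad\text{for all $u$ with $x_u\neq0$},
\]
where the $\ee_u$ are independent exponential variables of mean $1$.
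\end{thm}

\begin{proof}
A single vertex with four legs has size $-2$ and weight $\frac q4\cdot4e^{-4(t-\sigma)}\one_{\sigma<t}\,d\sigma$. The theorem follows from Lemma \ref{l.split} by induction on the number of edges.
\end{proof}

All the first passage sets can be read from this one tree.

\begin{prop}\label{p.holes}
Consider a disk of size $\ell\geq1$ at level $0$, and let $b\ge0$. The holes of $\mathbb A_b$ are in bijection with the nodes $u$ that are the first on their ancestral line to satisfy $t_u^+>b$. The hole associated with $u$ has perimeter $2x_u$. Its volume is the number $V_u$ of negative leaves that descend from $u$.
\end{prop}

\begin{proof}
For a disk at level $t\le b$, define $K_b$ and the holes as in Section \ref{s.model}. For a basin at level $t\le b$, let $K_b$ be the component of the outer contour in the graph of edges with peak at most $b$. Its holes are the inner faces of $K_b$ that contain an edge. Leaves have no holes.

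Consider a cell at level $t\le b$ that splits at level $t'$. If $t'>b$, the cell is a disk with $K_b=\{\partial\}$, so it forms a single hole. If $t'\le b$, then $K_b$ contains $e$, and it also contains $K$ in cases (D2) and (B2). Each face of $K_b$, other than the outer face of a basin, then lies in exactly one child. It is a face of the graph $K_b$ of that child, with the same content and the same entering half-edges. The holes of the cell are thus those of its two children, and we conclude by induction.
\end{proof}

\subsection{The partition function}

For $0<\kappa\le1$, give every binary tree with signed leaves, reduced or not, a weight $1/2$ per internal node and $\kappa/4$ per leaf. Let $\nu_\kappa(n)$ be the total weight of the trees whose signs add up to $n$. The generating function of the Catalan numbers gives
\begin{equation}\label{e.nu}
\sum_{n\in\Z}\nu_\kappa(n)e^{in\theta}=1-\sqrt{1-\kappa\cos\theta}.
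\end{equation}

For $\kappa=1$, these weights are the law $\mathbf{GW}$ of a critical binary Galton--Watson tree with independent fair signs. The Fourier series of $|\sin(\theta/2)|$ gives
\begin{equation}\label{e.nu1}
\nu_1(n)=\frac{2\sqrt2}{\pi(4n^2-1)},\qquad n\ne0 .
\end{equation}
Let $N$ be the number of leaves and $S$ the sum of the signs. We have $\mathbf{GW}(N=m)\sim m^{-3/2}/(2\sqrt\pi)$. By the local limit theorem, when $m\to\infty$ with $m\equiv n \pmod 2$ and $n=O(\sqrt m)$,
\begin{equation}\label{e.llt}
\mathbf{GW}(N=m,\ S=n)\sim\frac{e^{-n^2/(2m)}}{\sqrt2\,\pi m^2}.
\end{equation}
In particular,
\begin{equation}\label{e.tail}
\mathbf{GW}(N>m\mid S=1)\sim\frac{3}{8m}.
\end{equation}

\begin{prop}\label{p.partition}
Let $q_c=1/(3\sqrt2\pi)$. For $0<q\le q_c$ there is a unique $\kappa\in(0,1]$ such that $q=\kappa\nu_\kappa(1)/4$. With $\rho=\kappa/(2q)$, we have
\begin{equation}\label{e.Z}
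Z_x=\tfrac12\rho^{x+1}\nu_\kappa(x+1),\qquad x\in\Z .
\end{equation}
In particular, $W_\ell(q_c)=3\rho_c^\ell/((2\ell+1)(2\ell+3))$ with $\rho_c=3\pi/\sqrt2$. As $q\uparrow q_c$,
\begin{equation}\label{e.qkappa}
\log\frac{q_c}{q}\sim\frac38(1-\kappa)\log\frac1{1-\kappa}.
\end{equation}
For $q>q_c$ we have $W_\ell(q)=\infty$ for all $\ell\ge1$.
\end{prop}

\begin{proof}
The function $\kappa\mapsto\kappa\nu_\kappa(1)/4$ increases continuously from $0$ to $q_c$. Note that $\rho=2/\nu_\kappa(1)$.

We \emph{prune} a signed tree by replacing each maximal subtree whose root has size $0$ by a positive leaf. This preserves the sizes of the remaining nodes and produces a reduced tree. Fix a reduced tree with root of size $x$, with $V$ negative leaves and hence $P=V+x+1$ positive leaves. Its preimages have total weight
\begin{equation}\label{e.prune}
2^{-(P+V-1)}\,\nu_\kappa(1)^P\,(\kappa/4)^V=2\rho^{-(x+1)}(q/4)^V .
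\end{equation}
Summing over reduced trees and using Theorem \ref{t.coding} gives \eqref{e.Z}.

Next, $q/q_c$ is the expectation of $\kappa^{N+1}$ under $\mathbf{GW}(\,\cdot\mid S=1)$. Thus \eqref{e.qkappa} follows from \eqref{e.tail}.

Finally, suppose that $W_\ell(q')<\infty$ for some $\ell\geq1$ and $q'>q_c$. Lemma \ref{l.split} gives $Z_x=\sum_{x_1+x_2=x-1}Z_{x_1}Z_{x_2}$ for $x\ge1$. Hence $Z_{k-1}\le Z_k$ for $k\geq1$, and
\[
D(q):=2\sum_{k\ge1}Z_{-k}Z_{k-1}\le Z_1\le Z_\ell .
\]
The power series $D$ is then analytic at $q_c$. For $q\le q_c$, multiply the identity $\nu_\kappa(1)=\kappa/4+\frac12(\nu_\kappa*\nu_\kappa)(1)$ by $\rho/2$. This gives $1=\kappa^2/(16q)+D(q)$. So $\kappa$ is analytic at $q_c$, which contradicts \eqref{e.qkappa}.
\end{proof}

\begin{rem}
There are $1$, $8$ and $170$ reduced trees with root of size $1$ and with $0$, $1$ and $2$ negative leaves. Hence $W_1(q)=1+2q+\frac{85}8q^2+\cdots$. This agrees with a direct integration of \eqref{e.model} over the $1+2+9$ maps concerned.
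\end{rem}

From now on, $\P_\ell$ denotes the measure \eqref{e.model} at $q=q_c$, normalised to be a probability.

\section{Scaling limit of the first passage sets}\label{s.fps}

In this section we prove the conjecture of \cite{AFS}. We first fix the topology.

Let $\mathcal S$ be the set of multisets of points of $[0,\infty)^2\setminus\{0\}$ that have finitely many points outside each neighbourhood of the origin. Two multisets are within distance $\delta$ if there is a partial matching between them that moves points by at most $\delta$, and leaves unmatched only points of norm at most $\delta$. The infimum of such $\delta$ makes $\mathcal S$ a separable metric space. Under $\P_\ell$, with $\eps_\ell$ as in \eqref{e.eps}, define
\[
\mathbf X^\ell(b)=\Big\{\Big(\frac{\mathrm{perimeter}(H)}{2\ell},\ \eps_\ell\,\mathrm{volume}(H)\Big):\ H\text{ a hole of }\mathbb A_b\Big\}.
\]

\begin{thm}\label{t.fps}
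The process $\mathbf X$ of Definition \ref{d.limit} is c\`adl\`ag and has no fixed discontinuity. As $\ell\to\infty$,
\[
(\mathbf X^\ell(b))_{b\ge0}\longrightarrow(\mathbf X(b))_{b\ge0}
\]
in law for the Skorokhod $J_1$ topology on $D([0,\infty),\mathcal S)$. In particular, $\eps_\ell V\to\zeta$ in law.
\end{thm}

Before the proof, we show that the whole coding tree converges. Let $\mathcal T^\ell$ have law $\mathbf{GW}(\,\cdot\mid S=\ell+1)$. By \eqref{e.prune}, its pruning has the law of the coding tree under $\P_\ell$, and we couple them in this way. Given the coding tree, $\mathcal T^\ell$ is obtained by replacing its positive leaves by independent trees of law $\mathbf{GW}(\,\cdot\mid S=1)$.

Let $C(j)$ be the generation of the node visited at step $j$ of the contour of $\mathcal T^\ell$. Let $\Sigma(j)$ be the sum of the signs of the leaves visited up to that step. Both are kept constant after the contour ends, and $(A,B)$ is kept constant after $\zeta$. Set
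\[
\zeta^\ell=\frac N{\ell^2},\qquad A^\ell_s=\frac{C(\lfloor4\ell^2s\rfloor)}{\sqrt8\,\ell},\qquad B^\ell_s=\frac{\Sigma(\lfloor4\ell^2s\rfloor)}{\ell}.
\]
For a node $u$, let $I_u$ be the rescaled time interval between the first and last visits of $u$. The increment of $B^\ell$ over $I_u$ is $x_u/\ell+O(1/\ell)$. The number of leaves of $\mathcal T^\ell$ that descend from $u$ is $\ell^2|I_u|+1$.

\begin{prop}\label{p.mating}
The triple $(\zeta^\ell,A^\ell,B^\ell)$ converges in law to $(\zeta,A,B)$, with the uniform topology for the paths. Moreover, in probability,
\begin{equation}\label{e.volume}
\max_u\big|\eps_\ell V_u-|I_u|\big|\longrightarrow0,
\end{equation}
where the maximum is over the nodes of the coding tree.
\end{prop}

\begin{proof}
By \eqref{e.nu1} and \eqref{e.llt}, $\zeta^\ell\to\zeta$ in law. Given $N$, the shape of $\mathcal T^\ell$ is a uniform binary tree with $N$ leaves. By Aldous' theorem \cite{Ald}, $(C(\lfloor4Ns\rfloor)/\sqrt{8N})_{s\in[0,1]}$ converges to the normalised Brownian excursion as $N\to\infty$.

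Still given $N$, the signs are independent of the shape. They are the steps of a simple random walk conditioned to be at $\ell+1$ at time $N$. After rescaling, this walk converges to a Brownian bridge.

At step $j$ the contour has visited $1+(j+C(j))/2$ nodes. Among them, the numbers of leaves and of internal nodes differ by at most $C(j)+1$. The number of leaves visited is thus $j/4+O(1+\max C)$. This proves the first assertion.

Let $P\ge\ell+1$ be the number of positive leaves of the coding tree. Let $N_1,\dots,N_P$ be the numbers of leaves of the trees that replace them, from left to right. These variables are i.i.d.\ given the coding tree, with tail \eqref{e.tail}. By the weak law of large numbers for such tails \cite[Section VII.7]{Fel}, $(N_1+\dots+N_n)/(n\log n)\to3/8$ in probability. By monotonicity,
\[
\max_{j\le P}\Big|N_1+\dots+N_j-\tfrac38\,j\log P\Big|=o(P\log P)\quad\text{in probability}.
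\]
Since $N=V+N_1+\dots+N_P$ and $V<P$, we obtain $N\sim\frac38P\log P$, and hence $\log P\sim2\log\ell$.

The $P_u$ positive leaves that descend from a node $u$ of the coding tree are consecutive. Therefore $\ell^2|I_u|=\frac34P_u\log\ell+o(\ell^2)$ uniformly in $u$. Finally, $P_u-V_u=x_u+1$, and $\max_u|x_u|/\ell$ is tight by the first assertion. This gives \eqref{e.volume}.
\end{proof}

By Skorokhod's representation theorem, we may assume that the first convergence in Proposition \ref{p.mating} holds almost surely. We then sample the variables $\ee_u$ independently of the trees.

Fix a rational $r\in(0,\zeta)$. The \emph{branch of $r$} is the ancestral line of the node visited at step $\lfloor4\ell^2r\rfloor$. The \emph{height} of a node is its generation divided by $\sqrt8\,\ell$. The uniform convergence of $(A^\ell,B^\ell)$ has the following consequence, which we use repeatedly.

\begin{itemize}
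\item[$(\star)$] Let $u_\ell$ be nodes on the branch of $r$ whose heights converge to $a<A_r$. Then every limit point of $(I_{u_\ell},x_{u_\ell}/\ell)$ is of the form $(I,\Delta(I))$, where $I$ is a chord of height $a$ that contains $r$. Thus $I$ is $I_r(a)$ or $I_r(a-)$.
\end{itemize}

\begin{lemma}\label{l.levels}
Almost surely, the following holds for all rationals $r\in(0,\zeta)$ and all $a_0<A_r$. For large $\ell$, the branch of $r$ up to height $a_0$ consists of internal nodes of the coding tree. If $u$ denotes its node of generation $\lfloor\sqrt8\,\ell a\rfloor$, then $t_u$ and $t_u^+$ converge to $h_r(a)$, uniformly in $a\le a_0$.
\end{lemma}

\begin{proof}
By $(\star)$, Lemma \ref{l.generic}(i) and compactness, there is $\delta>0$ such that $|x_u|\ge\delta\ell$ on this part of the branch for large $\ell$. In particular, this part survives the pruning.

The rescaled size at height $a$ converges to $\Delta(I_r(a))$ for all but countably many $a$. By bounded convergence, the partial sums of $1/(2x_u)$ along the branch converge uniformly to $h_r$.

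Given the trees, the partial sums of $(\ee_u-1)/(2x_u)$ form a martingale with $O(\ell)$ independent steps of order $1/\ell$. Its fourth moment is $O(\ell^{-2})$. By Doob's inequality and the Borel--Cantelli lemma, it tends to $0$ uniformly, almost surely.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.fps}]
By Proposition \ref{p.holes} and \eqref{e.volume}, we may redefine $\mathbf X^\ell(b)$ as the multiset of the pairs $(x_u/\ell,|I_u|)$, where $u$ ranges over the nodes associated with the holes of $\mathbb A_b$. Let $J_r^\ell(b)=I_u$ if such a node $u$ lies on the branch of $r$, and let $J_r^\ell(b)=\{r\}$ otherwise. We use the following claim.

\begin{claim}\label{c.stable}
Almost surely, every $J_r$ is c\`adl\`ag, and it jumps only at levels of branching chords. Moreover, for every $b\ge0$ there is a sequence $b_\ell\to b$ with the following property. For every $r$ and every nonnegative sequence $c_\ell\to b$,
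\[
J_r^\ell(c_\ell)\to J_r(b)\ \text{ along }\{\ell:c_\ell\ge b_\ell\},\qquad
J_r^\ell(c_\ell)\to J_r(b-)\ \text{ along }\{\ell:c_\ell<b_\ell\}.
\]
\end{claim}

Assume the claim, and fix $\delta>0$. By the uniform continuity of $B$, there is $\delta'>0$ such that intervals shorter than $\delta'$ give points of norm at most $\delta$. This holds in the limit and for all large $\ell$. Choose a finite set of rationals that is $\delta'/4$-dense in $[0,\zeta]$. Every interval of length at least $\delta'$ that contributes to $\mathbf X^\ell$ or $\mathbf X$ is then a $J_r^\ell$ or a $J_r$ with $r$ in this set.

Distinct holes have intervals with disjoint interiors. So two of the intervals $J_r^\ell(c_\ell)$ with nontrivial limits are eventually equal if and only if their limits are equal. It follows that $\mathbf X^\ell(c_\ell)\to\mathbf X(b)$ along $\{c_\ell\ge b_\ell\}$, and that $\mathbf X^\ell(c_\ell)\to\mathbf X(b-)$ along $\{c_\ell<b_\ell\}$. The same argument shows that $\mathbf X$ is c\`adl\`ag. These two limits, for all $b$ and all $c_\ell\to b$, imply $J_1$ convergence by \cite[Proposition 3.6.5]{EK}. There is no fixed discontinuity, by Lemma \ref{l.generic}.
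\end{proof}

\begin{proof}[Proof of Claim \ref{c.stable}]
If no branching chord has level $b$, take $b_\ell=b$. Otherwise, by Lemma \ref{l.generic}(ii), there is exactly one such chord $I=I_1\cup I_2$. Fix rationals $r_1\in I_1$ and $r_2\in I_2$, and let $u_\ell$ be the last common node of their branches. Its height tends to $A(I)$. By $(\star)$, its interval tends to $I$, and the intervals of its children tend to $I_1$ and $I_2$. Take $b_\ell=t^+_{u_\ell}$, which tends to $b$ by Lemma \ref{l.levels}.

Now fix $r$. Let $a_*$ be the first height at which $h_r$ equals $b$. We locate the \emph{passage node}, by which we mean the first node $u$ on the branch of $r$ with $t_u^+>c_\ell$.

\emph{Case 1: $h_r<b$ on $[0,A_r)$.} By Lemma \ref{l.levels}, the passage node, if it exists, eventually lies beyond any given height $a_0<A_r$. Hence $J_r^\ell(c_\ell)\to\{r\}$.

\emph{Case 2: $I_r$ is continuous at $a_*$.} The derivative of $h_r$ at $a_*$ exists and is nonzero. It is positive, because $a_*$ is the first hitting time of $b$ (if $b=0$, because $\Delta([0,\zeta])=1$). By Lemma \ref{l.levels}, the height of the passage node tends to $a_*$. By $(\star)$, $J_r^\ell(c_\ell)\to I_r(a_*)$.

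\emph{Case 3: $I_r$ jumps at $a_*$.} Then $I_r(a_*-)=I$, and $u_\ell$ is eventually on the branch of $r$. Since $b$ is reached from below, $\Delta(I)>0$.

If $c_\ell<b_\ell$, the passage node is $u_\ell$ or one of its ancestors, and its height tends to $a_*$. Its interval contains $I_{u_\ell}$, so it tends to $I$.

Suppose that $c_\ell\ge b_\ell$. By $(\star)$, there is $\delta>0$ such that two things hold for large $\ell$. First, the sizes along the branch are positive from height $a_*-\delta$ up to and including $u_\ell$. Second, they have the sign of $\Delta(I_r(a_*))$ after $u_\ell$ and up to height $a_*+\delta$. Below height $a_*-\delta$, the levels are bounded above by a constant smaller than $b$. Between that height and $u_\ell$, they increase to $b_\ell$. So the passage does not occur at or before $u_\ell$.

If $\Delta(I_r(a_*))>0$, the passage node is a strict descendant of $u_\ell$ whose height tends to $a_*$. Its interval tends to $I_r(a_*)$. If $\Delta(I_r(a_*))<0$, the levels decrease until height $a_*+\delta$, where $h_r<b$. No other branching chord has level $b$, so Case 1 or Case 2 applies to the rest of the branch.

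In every case, the limit along $\{c_\ell\ge b_\ell\}$ is $J_r(b)$. Finally, run the same case analysis with $h_r$ in place of the discrete levels and with $b_\ell=b$. It shows that $J_r(c)\to J_r(b)$ as $c\downarrow b$. It also shows that, as $c\uparrow b$, $J_r(c)$ tends to $I$ in Case 3 and to $J_r(b)$ otherwise. These are the limits found along $\{c_\ell<b_\ell\}$.
\end{proof}

\section{Effective resistances: exact law and scaling limits}\label{s.res}

In this section we compute the law of the effective resistance between two boundaries. We then take two different limits of the resulting formula.

\subsection{The exact law}

An \emph{annulus} of half-perimeters $(\ell,k)$ is a map as in Section \ref{s.model} with a second boundary vertex $\partial'$ of degree $2k$, which also carries a distinguished half-edge. We give it the weight \eqref{e.model} with $\sigma_\partial=\sigma_{\partial'}=0$, where the first product runs over the other vertices. Let $R$ be the effective resistance between $\partial$ and $\partial'$. Let $\Ann^q_{\ell,k}(dR)$ be the image under $R$ of this unnormalised weight.

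Let $q\le q_c$, and let $\kappa$ and $\rho$ be as in Proposition \ref{p.partition}. Define $\alpha\in(0,1]$ by $\kappa=2\alpha/(1+\alpha^2)$. Let $\sn$ be Jacobi's elliptic function of modulus $\alpha$, with quarter-periods $\mathsf K$ and $i\mathsf K'$. Set
\[
F(\xi)=\alpha\sn^2\Big(\frac{\xi}{\sqrt{1+\alpha^2}}\Big),\qquad L=\mathsf K\sqrt{1+\alpha^2}.
\]
The function $F$ increases from $0$ to $\alpha$ on $[0,L]$. At $q=q_c$ we have $F(\xi)=\tanh^2(\xi/\sqrt2)$ and $L=\infty$. Let $m_\ell$ be the measure on $(0,L)$ with distribution function $F^\ell$. Let $\mathsf p^L_t$ be the transition density of standard Brownian motion killed when it leaves $(0,L)$.

\begin{thm}\label{t.exact}
For all $\ell,k\ge1$ and $0<q\le q_c$,
\[
\Ann^q_{\ell,k}(dR)=\frac{\rho^{\ell+k}}{\pi\sqrt{2\pi R}}\left(\iint\mathsf p^L_R(\xi,\xi')\,m_\ell(d\xi)\,m_k(d\xi')\right)dR .
\]
\end{thm}

We need two lemmas, in which we assume that $q<q_c$. For $p\ge0$ and $x\ne0$, define
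\begin{equation}\label{e.G}
G_{p,k}(x)=\sum_{n\ge0}\ \sum_{\substack{x_0=x,\ x_n=-k\\ x_0,\dots,x_n\in\Z\setminus\{0\}}}\ \prod_{j=1}^n\nu_\kappa(x_{j-1}-x_j)\prod_{j=0}^n\frac{2x_j}{2x_j-ip},
\end{equation}
and set $G_{p,k}(0)=0$. By \eqref{e.nu}, $\nu_\kappa$ has mass smaller than $1$ and exponential tails. The sum therefore converges absolutely, and it decays exponentially in $|x|$.

\begin{lemma}\label{l.spine}
We have
\begin{align}
\int\sqrt{2\pi R}\,e^{-p^2R/2}\,\Ann^q_{\ell,k}(dR)&=\rho^{\ell+k}G_{p,k}(\ell),\label{e.laplace}\\
W_\ell(q_c)\,\E_\ell\Big[(q/q_c)^V\sum_{v\ne\partial}e^{-p^2R_v/2}\Big]&=\frac q4\,\rho^{\ell+2}G_{p,2}(\ell).\label{e.pointed}
\end{align}
\end{lemma}

\begin{proof}
Let $\mathcal W(t)$ be the total weight of the annuli with $\sigma_\partial=0$ and $\sigma_{\partial'}=t$. On a fixed metric map, subtract from the field the harmonic function with these boundary values. Its Dirichlet energy is $t^2/R$, so $\mathcal W(t)=\int e^{-t^2/(2R)}\Ann^q_{\ell,k}(dR)$. The left-hand side of \eqref{e.laplace} is thus $\int e^{ipt}\mathcal W(t)\,dt$. (The case $p=0$ of the computation below shows that $\mathcal W$ is integrable.)

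Under $\mathcal W(t)\,dt$, we can regard $\partial'$ as an interior vertex of a disk, with degree $2k$, a marked half-edge and weight $d\sigma_{\partial'}$. The proof of Lemma \ref{l.split} uses only that all degrees are even, so it still applies. The coding tree now has one special leaf of size $-k$, namely the basin reduced to $\partial'$. This basin has $2k$ rootings, so its weight at level $t$ is the probability measure $2k\,e^{-2k(t-\sigma)}\one_{\sigma<t}\,d\sigma$.

Let $x_0=\ell,x_1,\dots,x_n=-k$ be the sizes along the branch that leads to this leaf. They are all nonzero, and $\sigma_{\partial'}=\sum_{j=0}^n\ee_j/(2x_j)$. The sibling at step $j$ is an arbitrary cell of size $x_{j-1}-x_j-1$, placed on the left or on the right. By \eqref{e.Z}, it contributes
\[
2Z_{x_{j-1}-x_j-1}=\rho^{x_{j-1}-x_j}\,\nu_\kappa(x_{j-1}-x_j).
\]
Since $\E[e^{ip\ee_j/(2x)}]=2x/(2x-ip)$, we obtain \eqref{e.laplace}.

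For \eqref{e.pointed}, recall that $e^{-p^2R_v/2}$ is the conditional expectation of $e^{ip\sigma_v}$ given the metric map. We repeat the computation with a marked negative leaf, which has size $-2$ and mass $q/4$.
\end{proof}

Let $g_p^L$ be the Dirichlet Green function of $p^2-\partial_\xi^2$ on $(0,L)$. It is symmetric, and for $\xi\le\xi'$,
\begin{equation}\label{e.green}
g_p^L(\xi,\xi')=\frac{\sinh (p\xi)\,\sinh (p(L-\xi'))}{p\sinh pL}
=\frac2L\sum_{\substack{s\in\frac\pi L\Z\\ s>0}}\frac{\sin s\xi\,\sin s\xi'}{s^2+p^2}
=\frac12\int_0^\infty e^{-p^2t/2}\,\mathsf p_t^L(\xi,\xi')\,dt .
\end{equation}

\begin{lemma}\label{l.solve}
We have $\displaystyle G_{p,k}(\ell)=\frac2\pi\iint g_p^L(\xi,\xi')\,m_\ell(d\xi)\,m_k(d\xi')$.
\end{lemma}

\begin{proof}
By continuity, we may assume that $p>0$. Write $G=G_{p,k}$. Decomposing \eqref{e.G} at its first step gives, for all $x\in\Z$ including $0$,
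\[
2x\,\big(G(x)-(\nu_\kappa*G)(x)-\one_{x=-k}\big)=ip\,G(x).
\]
Set $\hat G(\theta)=\sum_xG(x)e^{-ix\theta}$ and $\omega(\theta)=\sqrt{1-\kappa\cos\theta}$. By \eqref{e.nu}, the equation becomes
\begin{equation}\label{e.ode}
2\,\partial_\theta\big(\omega\hat G-e^{ik\theta}\big)=p\,\hat G .
\end{equation}

We solve it by a change of variable, using the following classical facts \cite[Chapter XXII]{WW}. The function $\sn^2$ is even, real on $\R$ and holomorphic on $\{|\mathrm{Im}\,z|<\mathsf K'\}$. Its least positive period is $2\mathsf K$. Moreover,
\[
(\sn')^2=(1-\sn^2)(1-\alpha^2\sn^2),\qquad \alpha\sn(z)\sn(z+i\mathsf K')=1.
\]
The first identity gives
\begin{equation}\label{e.F}
(F'/F)^2=2\kappa\,(F+F^{-1})-4 .
\end{equation}
The second identity, applied at $z\in\R-i\mathsf K'/2$, shows that $|F|=1$ on the two lines $\R+i\delta$ with $\delta=\pm\frac12\mathsf K'\sqrt{1+\alpha^2}$.

Write $F(\xi+i\delta)=e^{i\theta(\xi)}$ with $\theta$ real. By \eqref{e.F}, $(\theta')^2=4\omega(\theta)^2$. Changing the sign of $\delta$ changes the sign of $\theta$, so we can arrange that $\theta'=2\omega(\theta)$. The least period of $e^{i\theta}$ is $2L$, so $\theta$ increases by exactly $2\pi$ on $[0,2L]$.

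Let $\varphi(\xi)=(\omega\hat G)(\theta(\xi))$. Equation \eqref{e.ode} reads $(\varphi-e^{ik\theta})'=p\varphi$. Expand in Fourier series, with $s\in\frac\pi L\Z$:
\[
F(\xi)^k=\sum_sF_k(s)e^{is\xi},\qquad e^{ik\theta(\xi)}=\sum_sF_k(s)e^{-s\delta}e^{is\xi},\qquad \varphi(\xi)=\sum_s\frac{s}{s+ip}F_k(s)e^{-s\delta}e^{is\xi}.
\]
The coefficients $F_k(s)$ are even in $s$. By Fourier inversion,
\[
G(\ell)=\frac1\pi\int_0^{2L}\varphi\,e^{i\ell\theta}\,d\xi
=\frac{2L}\pi\sum_s\frac s{s+ip}F_k(s)F_\ell(s)
=\frac{4L}{\pi}\sum_{s>0}\frac{s^2F_k(s)F_\ell(s)}{s^2+p^2}.
\]
An integration by parts gives $sF_k(s)=-L^{-1}\int\sin(s\xi)\,m_k(d\xi)$. We conclude by \eqref{e.green}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.exact}]
For $q<q_c$ and $p>0$, the two lemmas give
\[
\int\sqrt{2\pi R}\,e^{-p^2R/2}\,\Ann^q_{\ell,k}(dR)=\frac{2\rho^{\ell+k}}\pi\iint g_p^L\,dm_\ell\,dm_k .
\]
Let $q\uparrow q_c$. The left-hand side converges by monotonicity. On the right-hand side, $F$ converges locally uniformly and $\alpha\to1$, so $m_\ell$ and $m_k$ converge weakly. Also $g_p^L\le1/(2p)$, and $g_p^L\to g_p^\infty$ locally uniformly. The identity therefore holds at $q_c$ as well. The theorem follows from the last expression in \eqref{e.green} and the uniqueness of Laplace transforms.
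\end{proof}

\subsection{Convergence to Polyakov's measure}

Fix $a_1,a_2>0$ and $\mu\ge0$. We let $n\to\infty$ with
\begin{equation}\label{e.regime}
\ell/n\to a_1,\qquad k/n\to a_2,\qquad q=q_c\,e^{-\mu\eps_n}.
\end{equation}
The critical weight is thus multiplied by $e^{-\mu\eps_nV}$, so $\mu$ plays the role of the cosmological constant. We write $K_{is}(z)=\int_0^\infty e^{-z\cosh y}\cos(sy)\,dy$ for the modified Bessel function.

\begin{thm}\label{t.annulus}
In the regime \eqref{e.regime}, the density of $R/\pi$ under $\rho_c^{-\ell-k}\Ann^q_{\ell,k}$ converges at every $\tau>0$ to
\[
\begin{cases}
\displaystyle\frac1{\pi\sqrt\tau}\,f_\tau\Big(\log\frac{a_1}{a_2}\Big)&\text{if }\mu=0,\\[3mm]
\displaystyle\frac2{\pi^2\sqrt\tau}\int_0^\infty s^2K_{is}\big(a_1\sqrt{2\mu}\big)K_{is}\big(a_2\sqrt{2\mu}\big)\,e^{-\pi\tau s^2}\,ds&\text{if }\mu>0,
\end{cases}
\]
where $f_\tau$ is defined in \eqref{e.polyakov}. If $\mu>0$, the convergence also holds in $L^1(d\tau)$. In that case, the law of $R/\pi$ for the Boltzmann annulus converges in total variation.
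\end{thm}

For $\mu>0$ the measure $m_\ell$ concentrates near $L$. We denote by $\bar m_\ell$ its image under $\xi\mapsto L-\xi$.

\begin{lemma}\label{l.edge}
Assume \eqref{e.regime} with $\mu>0$. Then $L\sim(\log n)/\sqrt2$. The measures $\bar m_\ell$ converge weakly to the measure with tail $\xi\mapsto\exp(-a_1\sqrt{2\mu}\cosh(\sqrt2\xi))$. They have uniformly bounded densities and uniformly exponential tails.
\end{lemma}

\begin{proof}
By \eqref{e.qkappa} and \eqref{e.eps}, $1-\kappa\sim\mu/n^2$. Write $\alpha=e^{-\psi_0}$. Then $\cosh\psi_0=1/\kappa$, so $\psi_0\sim\sqrt{2\mu}/n$. Since $\mathsf K\sim\frac12\log\frac1{1-\alpha}$, the estimate on $L$ follows.

Write $F(L-\xi)=e^{-\psi(\xi)}$, so that the tail of $\bar m_\ell$ is $e^{-\ell\psi}$. By \eqref{e.F},
\[
(\psi')^2=4(\kappa\cosh\psi-1),\qquad \psi''=2\kappa\sinh\psi,\qquad\psi(0)=\psi_0,\qquad\psi'(0)=0 .
\]
Hence $\psi/\psi_0\to\cosh(\sqrt2\,\cdot)$ locally uniformly, and $\psi(\xi)\ge\psi_0\cosh(\sqrt{2\kappa}\,\xi)$. This gives the convergence and the tail bound. Finally, $\psi'\le2\sqrt2\sinh(\psi/2)\le\sqrt2\,\psi e^{\psi/2}$. The density $\ell\psi'e^{-\ell\psi}$ is therefore at most $\sqrt2\,\ell\psi e^{-\ell\psi/2}$, which is bounded.
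\end{proof}

\begin{proof}[Proof of Theorem \ref{t.annulus}]
Since $\log(\rho/\rho_c)=O(\eps_n)$, we have $(\rho/\rho_c)^{\ell+k}\to1$. By Theorem \ref{t.exact}, it suffices to find the limit of
\begin{equation}\label{e.density}
\frac1{\pi\sqrt{2\tau}}\iint\mathsf p^L_{\pi\tau}\,dm_\ell\,dm_k .
\end{equation}

Suppose that $\mu=0$. Then $m_\ell$ is a probability measure with distribution function $\tanh^{2\ell}(\xi/\sqrt2)$. Under it, $\sqrt2\xi-\log(4\ell)$ converges to a standard Gumbel variable. Under $m_\ell\otimes m_k$, the variables $\xi$ and $\xi'$ therefore tend to infinity, and $\sqrt2(\xi-\xi')$ converges to $\log(a_1/a_2)+\Lambda$. Here $\Lambda$ is a difference of two independent Gumbel variables, so
\[
\E[e^{is\Lambda}]=|\Gamma(1+is)|^2=\frac{\pi s}{\sinh\pi s}.
\]
The killing at $0$ is not felt in the limit. The function $f_\tau$ is the density of the sum of $\Lambda$ and an independent centred Gaussian variable of variance $2\pi\tau$. So the double integral in \eqref{e.density} tends to $\sqrt2f_\tau(\log(a_1/a_2))$.

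Suppose that $\mu>0$. By the symmetry of $(0,L)$, we may replace $m_\ell,m_k$ by $\bar m_\ell,\bar m_k$ in \eqref{e.density}. As $L\to\infty$, boundedly and locally uniformly,
\[
\mathsf p_{\pi\tau}^L(\xi,\xi')\to\mathsf p^\infty_{\pi\tau}(\xi,\xi')=\frac{2\sqrt2}\pi\int_0^\infty\sin(\sqrt2s\xi)\sin(\sqrt2s\xi')\,e^{-\pi\tau s^2}\,ds .
\]
By an integration by parts, the integral of $\sin(\sqrt2s\xi)$ against the measure with tail $e^{-z\cosh(\sqrt2\xi)}$ is $sK_{is}(z)$. The pointwise limit now follows from Lemma \ref{l.edge}.

We have $\int\mathsf p_t^L(\xi,\xi')\,d\xi'\le1$ and $\mathsf p_t^L(\xi,\xi')\le\xi\xi't^{-3/2}$. With the bounds of Lemma \ref{l.edge}, this shows that \eqref{e.density} is at most a constant times $\tau^{-1/2}\wedge\tau^{-2}$. Dominated convergence gives the convergence in $L^1$.
\end{proof}

\begin{rem}\label{r.polyakov}
We compare the case $\mu=0$ with the conjecture of \cite{Rem}, in the form recalled in \cite[Section 1.2]{ARS}. Let $\mathrm{LF}_\tau$ be the Liouville field measure on the cylinder of circumference $1$ and length $\tau$, and let $\eta$ be Dedekind's function. The conjectured limit of annular maps decorated by a matter model $M$ is
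\[
\mathcal Z_M(\tau)\cdot\frac{\mathrm{LF}_\tau}{\sqrt2\,\eta(2i\tau)}\cdot\eta(2i\tau)^2\,d\tau .
\]
For a free field with Dirichlet boundary conditions, $\mathcal Z_M(\tau)$ is proportional to $\tau^{-1/2}\eta(2i\tau)^{-1}$. The prediction is thus a multiple of $\tau^{-1/2}\,\mathrm{LF}_\tau\,d\tau$.

It is shown in \cite[Section 1.3]{ARS} that, for $\gamma<2$, the logarithm of the ratio of the two boundary lengths has characteristic function
\[
s\longmapsto\frac{\pi\gamma^2s/4}{\sinh(\pi\gamma^2s/4)}\,e^{-\pi\gamma^2\tau s^2/4}.
\]
At $\gamma=2$, this expression is the Fourier transform of $f_\tau$. The two lengths then have a density proportional to $f_\tau(\log(a_1/a_2))/(a_1a_2)$, and rooting both boundaries multiplies it by $a_1a_2$. The prediction is therefore \eqref{e.polyakov}, up to a constant that depends on none of $\tau$, $a_1$ and $a_2$. A cylinder of modulus $\tau$ and unit resistivity has resistance $\tau$, so the map behaves in distribution like a conducting sheet of resistivity $\pi$.
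\end{rem}

\subsection{Resistance to a typical vertex}

We return to critical maps with one boundary. Let $\mathsf T$ be the hitting time of $1$ by a three-dimensional Bessel process started from $0$, so that $\E[e^{-y^2\mathsf T/2}]=y/\sinh y$.

\begin{thm}\label{t.vertex}
Under $\P_\ell$, let $v$ be a uniform interior vertex; one exists with probability tending to $1$. Then
\[
\Big(\eps_\ell V,\ \frac{2R_v}{\log^2\ell}\Big)\longrightarrow(\zeta,\mathsf T)
\]
in law, where $\zeta$ and $\mathsf T$ are independent.
\end{thm}

\begin{proof}
Denote the pair by $(\tilde V,\tilde R)$. Fix $\mu>0$ and $y>0$. Take $q=q_ce^{-\mu\eps_\ell}$ and $p=\sqrt2\,y/\log\ell$. By \eqref{e.pointed} and Lemma \ref{l.solve},
\begin{equation}\label{e.ratio}
\frac{\E_\ell[\tilde Ve^{-\mu\tilde V}e^{-y^2\tilde R/2}]}{\E_\ell[\tilde Ve^{-\mu\tilde V}]}
=\frac{\iint L\,g_p^L(\xi,L-\xi')\,m_2(d\xi)\,\bar m_\ell(d\xi')}{\iint L\,g_0^L(\xi,L-\xi')\,m_2(d\xi)\,\bar m_\ell(d\xi')}.
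\end{equation}
Lemma \ref{l.edge} applies with $n=\ell$, and it gives $pL\to y$. By \eqref{e.green}, the two integrands converge locally uniformly to $\xi\xi'\,y/\sinh y$ and to $\xi\xi'$. Both are bounded by $\xi\xi'$.

The measures $\bar m_\ell$ converge weakly, with uniformly exponential tails. The same is true of the measures $m_2$, because $\sn\ge\tanh$ on $[0,\mathsf K]$. Both limits have positive first moments. The ratio \eqref{e.ratio} therefore tends to $y/\sinh y$.

By Theorem \ref{t.fps}, $\E_\ell[\tilde Ve^{-\mu\tilde V}]\to\E[\zeta e^{-\mu\zeta}]$. Hence the finite measures $\E_\ell[\tilde Ve^{-\tilde V};(\tilde V,\tilde R)\in\cdot\,]$ have Laplace transforms that converge to that of $\E[\zeta e^{-\zeta};(\zeta,\mathsf T)\in\cdot\,]$, so they converge weakly. Dividing by the weight, we see that the law of $(\tilde V,\tilde R)$ converges vaguely on $(0,\infty)\times[0,\infty)$ to that of $(\zeta,\mathsf T)$. The limit is a probability measure, so the convergence holds in law.
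\end{proof}

\begin{thebibliography}{ADSH26}

\bibitem[ADS22]{ADS} \'E. A\"id\'ekon and W. Da Silva. Growth-fragmentation process embedded in a planar Brownian excursion. \emph{Probab. Theory Related Fields} 183, 2022.

\bibitem[ADSH26]{ADSH} \'E. A\"id\'ekon, W. Da Silva and X. Hu. The scaling limit of the volume of loop-$O(n)$ quadrangulations. \emph{Comm. Math. Phys.} 407, 2026.

\bibitem[AlDS26]{ADuS} M. Albenque, E. Duchi and J. Schabanel. A tree bijection for Eulerian orientations on quartic maps. arXiv:2607.22208.

\bibitem[Ald93]{Ald} D. Aldous. The continuum random tree III. \emph{Ann. Probab.} 21, 1993.

\bibitem[Ang26]{Ang} M. Ang. JT gravity as a conformal scaling limit of random flat combinatorial disks. arXiv:2610.40645.

\bibitem[ARS22]{ARS} M. Ang, G. Remy and X. Sun. The moduli of annuli in random conformal geometry. arXiv:2203.12398.

\bibitem[AFS26]{AFS} P. Araya, L. Fredes and A. Sep\'ulveda. The Markov property on decorated metric planar maps. arXiv:2611.25081.

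\bibitem[AHPS23]{AHPS} J. Aru, N. Holden, E. Powell and X. Sun. Brownian half-plane excursion and critical Liouville quantum gravity. \emph{J. Lond. Math. Soc.} 107, 2023.

\bibitem[Ber96]{Ber} J. Bertoin. \emph{L\'evy Processes}. Cambridge University Press, 1996.

\bibitem[BBCK18]{BBCK} J. Bertoin, T. Budd, N. Curien and I. Kortchemski. Martingales in self-similar growth-fragmentations and their connections with random planar maps. \emph{Probab. Theory Related Fields} 172, 2018.

\bibitem[BE20]{BMEP} M. Bousquet-M\'elou and A. Elvey Price. The generating function of planar Eulerian orientations. \emph{J. Combin. Theory Ser. A} 172, 2020.

\bibitem[BIPZ78]{BIPZ} E. Br\'ezin, C. Itzykson, G. Parisi and J.-B. Zuber. Planar diagrams. \emph{Comm. Math. Phys.} 59, 1978.

\bibitem[Bud25]{Budd} T. Budd. Discrete flat disks: rigid quadrangulations. arXiv:2509.24785.

\bibitem[BCM18]{BCM} T. Budd, N. Curien and C. Marzouk. Infinite random planar maps related to Cauchy processes. \emph{J. \'Ec. polytech. Math.} 5, 2018.

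\bibitem[DHPW]{DHPW} W. Da Silva, X. Hu, E. Powell and M. D. Wong. Scaling limits of critical FK-decorated random planar maps with $q=4$. Preprint.

\bibitem[DJ90]{DJ} S. R. Das and A. Jevicki. String field theory and physical interpretation of $D=1$ strings. \emph{Modern Phys. Lett. A} 5, 1990.

\bibitem[EK86]{EK} S. N. Ethier and T. G. Kurtz. \emph{Markov Processes: Characterization and Convergence}. Wiley, 1986.

\bibitem[Fel71]{Fel} W. Feller. \emph{An Introduction to Probability Theory and Its Applications}, vol. II, 2nd edition. Wiley, 1971.

\bibitem[GHS23]{GHS} E. Gwynne, N. Holden and X. Sun. Mating of trees for random planar maps and Liouville quantum gravity: a survey. \emph{Panor. Synth\`eses} 59, 2023.

\bibitem[Hol26]{Hol} N. Holden. The Tutte embedding of tree-weighted planar maps converges to Liouville quantum gravity. arXiv:2610.10501.

\bibitem[Kam25]{Kam} E. Kammerer. Distances on the $\mathrm{CLE}_4$, critical Liouville quantum gravity and $3/2$-stable maps. \emph{Probab. Math. Phys.} 6, 2025.

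\bibitem[KM88]{KM} V. A. Kazakov and A. A. Migdal. Recent progress in the theory of noncritical strings. \emph{Nuclear Phys. B} 311, 1988.

\bibitem[Lup16]{Lupu} T. Lupu. From loop clusters and random interlacements to the free field. \emph{Ann. Probab.} 44, 2016.

\bibitem[MS92]{MS} G. Moore and N. Seiberg. From loops to fields in 2D quantum gravity. \emph{Internat. J. Modern Phys. A} 7, 1992.

\bibitem[Ope26]{OAI} OpenAI. The critical Liouville quantum sphere and geometric limits of FK maps at $q=4$. Preprint, github.com/openai/math, 2026.

\bibitem[Pol81]{Pol} A. M. Polyakov. Quantum geometry of bosonic strings. \emph{Phys. Lett. B} 103, 1981.

\bibitem[Rem18]{Rem} G. Remy. Liouville quantum gravity on the annulus. \emph{J. Math. Phys.} 59, 2018.

\bibitem[She16]{She} S. Sheffield. Quantum gravity and inventory accumulation. \emph{Ann. Probab.} 44, 2016.

\bibitem[WW27]{WW} E. T. Whittaker and G. N. Watson. \emph{A Course of Modern Analysis}, 4th edition. Cambridge University Press, 1927.

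\bibitem[Zon25]{Zon} B. Zonneveld. A tree bijection for rigid quadrangulations. arXiv:2509.24787.

\end{thebibliography}

\end{document}
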